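\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{question}[theorem]{\sc Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sk}{S_k}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\me}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tmix}{t_{\textup{mix}}}
\newcommand{\TV}[1]{\lVert #1\rVert_{\textup{TV}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[A short proof of cutoff for the $\sk$ shuffle]{A Short Proof of Cutoff for the $\mathbf{\sk}$ Shuffle}
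\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the $\sk$ shuffle, every block of $k$ consecutive cards in a deck of size $N$ is put in random order at rate one. Nestoridi, Priestley and Schmid proved cutoff for $k=o(N^{1/6})$, after adding moves with specially tuned rates at the two ends of the deck. We give a short proof that covers all $k=o(N^{1/2})$ and arbitrary rates at the ends, including zero. This confirms their conjecture. The main step is a comparison with random transpositions whose constant is asymptotically optimal. We also recover their pre-cutoff theorem for $k=o(N^{2/3})$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Model and results}
A classical way to study a card shuffle is to compare it with random transpositions, whose spectrum is known \cite{DSC,DS}. Such comparisons usually lose a constant factor, and sharp results for shuffles with local moves have come from other methods. For adjacent transpositions, Wilson \cite{Wilson} located the mixing time within a factor of two, and Lacoin \cite{Lacoin} closed the gap using monotonicity and the censoring inequality \cite{PW}. In this paper, we show that comparison does give the sharp constant, both for adjacent transpositions and for the block version introduced by Nestoridi, Priestley and Schmid \cite{NPS}.

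Let $2\le k\le N$, where $k$ may depend on $N$. In the $\mathbf{\sk}$ \textbf{shuffle}, each of the $N-k+1$ blocks of $k$ consecutive positions is rearranged uniformly at random at rate $1$. For $2\le i\le k-1$, we also allow the first $i$ and the last $i$ positions to be rearranged, at arbitrary non-negative \textbf{boundary rates}. Two choices are studied in \cite{NPS}: the rate $0$, and the rate $(k^2+3i^2-1)/(4i^2-1)$, which defines the $\mathbf{\sk}$ \textbf{shuffle with boundaries}. We write $\tmix(\varepsilon)$ for the total-variation mixing time, defined in Section~\ref{sec:prelim}. Our first statement is \cite[Theorem~1.1]{NPS}, with an explicit constant.

\begin{theorem}\label{thm:precutoff}
Let $k=o(N^{2/3})$. For any boundary rates and all $\varepsilon\in(0,1)$,
\[
\frac{6}{\pi^2}\le\liminf_{N\to\infty}\frac{k(k^2-1)\,\tmix(\varepsilon)}{N^2\log N}
\le\limsup_{N\to\infty}\frac{k(k^2-1)\,\tmix(\varepsilon)}{N^2\log N}\le 30 .
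\]
\end{theorem}

The main result is that the shuffle exhibits \textbf{cutoff} at the lower of these two values.

\begin{theorem}\label{thm:cutoff}
Let $k=o(N^{1/2})$. For any boundary rates and all $\varepsilon\in(0,1)$,
\[
\lim_{N\to\infty}\frac{k(k^2-1)\,\tmix(\varepsilon)}{N^2\log N}=\frac{6}{\pi^2}.
\]
\end{theorem}

For the shuffle with boundaries and $k=o(N^{1/6})$, this is \cite[Theorem~1.2]{NPS}, and for $k=2$ it is Lacoin's theorem. The range $k=o(N^{1/2})$, with and without boundaries, is \cite[Conjecture~7.3]{NPS}.\footnote{Numbering follows the arXiv version of \cite{NPS} from April 2023. We correct two misprints there: the factor $\log N$ is missing from the conjecture, and the sum in the generator should include the last block, as it does in the verbal definition and in the figure.}

The upper bound in \cite{NPS} extends censoring to blocks, develops an approximate Fourier analysis of the height function, and combines these with hitting time estimates and Lacoin's results on increasing measures. Our upper bound uses none of these tools. It has two ingredients. The first, Proposition~\ref{pro:comparison}, says that the Dirichlet form of the $\sk$ shuffle dominates that of random transpositions, run at a speed which asymptotically matches the spectral gaps. Its proof needs only the triangle and Cauchy--Schwarz inequalities and the spectral gap of a path. The second, Proposition~\ref{pro:transpositions}, bounds a return probability for random transpositions by a geometric series. Boundary moves only increase the Dirichlet form, so they play no role.

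A single comparison would still lose a factor of two. We recover it by applying the comparison also to each of $K$ pieces of the deck, with $K$ large and fixed. The idea of cutting the deck in this way is Lacoin's \cite{Lacoin}. Where he censors moves, we drop positive terms from an operator. The passage from Dirichlet forms to total variation through eigenvalues is due to Diaconis and Saloff-Coste \cite{DSC}. The closest relatives of Proposition~\ref{pro:comparison} known to us are Chen's moving particle lemma \cite{Chen} and the comparison of Alon and Kozma \cite{AK}. Both concern pair exchanges and rest on the octopus inequality \cite{CLR}, which also enters the recent work \cite{HKS} on cutoff for exclusion processes. We do not need that inequality. Proposition~\ref{pro:transpositions} is a computation in the tradition of \cite{DS,BL,Scarabotti}, based on three textbook facts about the symmetric group. The lower bound is a variant of Wilson's method \cite{Wilson}.

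Cutoff has recently been established for several other local shuffles. Tang and Yang \cite{TY} adapt Lacoin's argument to inhomogeneous rates. Defant \cite{Defant} treats adjacent transpositions on a cycle, through conditional entropies and a logarithmic Sobolev inequality. Jiang \cite{Jiang} treats the overhand shuffle, through a killed two-card chain and a recursive $L^1$ inequality on permutations.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation. The lower bound in both theorems is shown in Section~\ref{sec:lower}. Section~\ref{sec:upper} contains the upper bound in Theorem~\ref{thm:precutoff} and is not needed for cutoff. The upper bound in Theorem~\ref{thm:cutoff} is proved in Section~\ref{sec:cutoff}, which can be read directly after Section~\ref{sec:prelim}. Section~\ref{sec:larger} explains the threshold $N^{1/2}$ and ends with a question.

\section{Preliminaries on the $\sk$ shuffle}\label{sec:prelim}

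A deck is an element $\sigma$ of the symmetric group $\cS_N$ on $[N]=\{1,\dots,N\}$, where $\sigma(x)$ is the label at position $x$. For $B\subseteq[N]$, let $\cS_B$ be the subgroup fixing all points outside $B$. To \textbf{shuffle} $B$ is to replace $\sigma$ by $\sigma\circ\omega$, with $\omega$ uniform in $\cS_B$. The \textbf{blocks} are the intervals
\[
B_x\coloneqq\{x,\dots,x+k-1\},\qquad x\in[N-k+1].
\]
The $\sk$ shuffle $(\sigma_t)_{t\ge0}$ shuffles each interval $B$ at the rings of an independent Poisson clock of rate $w_B$. Here $w_B=1$ for blocks, $w_B\geq 0$ is arbitrary if $2\le|B|<k$ and $B$ contains $1$ or $N$, and $w_B=0$ otherwise. With $\mu_N$ the uniform measure on $\cS_N$, we set
\[
d(t)\coloneqq\TV{\P(\sigma_t\in\cdot\,)-\mu_N},\qquad
\tmix(\varepsilon)\coloneqq\inf\{t\ge0\colon d(t)<\varepsilon\}.
\]
By relabeling the cards, $d(t)$ is the same for every initial deck.

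All inner products and norms are Euclidean. For symmetric operators, $U\preceq V$ means that $V-U$ is positive semidefinite. The formula $(R_\omega f)(\sigma)=f(\sigma\circ\omega)$ defines an orthogonal representation of $\cS_N$ on functions $f\colon\cS_N\to\R$. We write $\tau_{ij}$ for the operator of the transposition $(i\,j)$. The average $P_B$ of $R_\omega$ over $\omega\in\cS_B$ is the orthogonal projection onto the $\cS_B$-invariant functions. Similarly, let $A_B$ be the orthogonal projection on $\R^N$ which replaces the coordinates in $B$ by their average. Put
\[
L\coloneqq\sum_B w_B(1-P_B),\qquad \ell\coloneqq\sum_B w_B(1-A_B).
\]
Then $-L$ generates the shuffle, and $-\ell$ generates the motion of a single card. Finally, let
\[
\kappa\coloneqq\frac{k(k^2-1)}{12},\qquad \lambda\coloneqq\frac{\pi^2\kappa}{N^2},
\]
so that Theorem~\ref{thm:cutoff} reads $\tmix(\varepsilon)\sim(2\lambda)^{-1}\log N$. Throughout, $\sim$ means that the ratio tends to $1$. We will use that $\kappa\ge k^3/16$ and
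\begin{equation}\label{eq:kappa}
\kappa=\sum_{m=1}^k\Big(m-\frac{k+1}{2}\Big)^2=\frac12\sum_{m=1}^k m(k-m)=\frac1k\sum_{m=1}^k m^2(k-m).
\end{equation}

\subsection{A sliding average}
In both upper bounds, we move a parabolic weight along the deck. For $x\in[N-k+2]$, define $\alpha_x\in\R^N$ by
\[
\alpha_x(x-1+m)\coloneqq\frac{m(k-m)}{2\kappa}\quad\text{for } m\in[k-1],
\]
and $\alpha_x=0$ elsewhere.

\begin{lemma}\label{lem:weights}
For $x\in[N-k+1]$, both $\alpha_x$ and $\alpha_{x+1}$ are probability vectors supported in $B_x$. Moreover, $\|\alpha_{x+1}-\alpha_x\|^2=1/\kappa$ and $\|\alpha_x\|^2\le2/k$.
\end{lemma}

\begin{proof}
For $m\in[k]$, the value of $\alpha_{x+1}-\alpha_x$ at $x-1+m$ is $(m-\frac{k+1}{2})/\kappa$. The claims follow from \eqref{eq:kappa} and from $\|\alpha_x\|^2\le\max_y\alpha_x(y)\le k^2/(8\kappa)$.
\end{proof}

\section{Lower bound on the mixing time}\label{sec:lower}

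\subsection{A flattened cosine}
Assume that $N\ge4k$, and set $\theta\coloneqq\pi/(N-2k+1)$ and $\lambda'\coloneqq\kappa\theta^2$. Define $\phi\colon\R\to[-1,1]$ by
\[
\phi(x)\coloneqq
\begin{cases}
1&\text{if } x\le k,\\
\cos(\theta(x-k))&\text{if } k\le x\le N-k+1,\\
-1&\text{if } x\ge N-k+1.
\end{cases}
\]
This function is non-increasing and $\theta$-Lipschitz, and $\phi(N+1-x)=-\phi(x)$. We also view it as a vector in $\R^N$, with $N/2\le\|\phi\|^2\le N$. Because of the flat ends, the boundary moves leave this vector unchanged.

\begin{lemma}\label{lem:cosine}
We have $\|\phi-A_B\phi\|^2\le\lambda'$ whenever $w_B>0$, and $\ip{\ell\phi}{u}\le\lambda'\ip{\phi}{u}$ for every non-increasing $u\in\R^N$.
\end{lemma}

\begin{proof}
For the first claim we may take $B$ to be a block, with midpoint $b$. Then $\|\phi-A_B\phi\|^2\le\sum_{x\in B}(\phi(x)-\phi(b))^2\le\kappa\theta^2$ by \eqref{eq:kappa}.

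Next, $\phi$ is constant on every interval of $k$ integers that is not contained in $[N]$. Adding these intervals to the sum defining $\ell\phi$ gives
\[
(\ell\phi)(x)=\sum_{m=1}^{k-1}\frac{k-m}{k}\big(2\phi(x)-\phi(x-m)-\phi(x+m)\big),\qquad x\in[N].
\]
Let $x\le N/2$ and $a=\theta\max(x-k,0)$. Then $\phi(x)=\cos a\ge0$ and $\phi(x\pm m)\ge\cos(a\pm\theta m)$. The bracket is therefore at most $2(1-\cos\theta m)\phi(x)\le\theta^2m^2\phi(x)$. By \eqref{eq:kappa}, the vector $\psi=\lambda'\phi-\ell\phi$ is non-negative at all $x\le N/2$. Since $\psi(N+1-x)=-\psi(x)$, we get
\[
\ip{\psi}{u}=\sum_{x\le N/2}\psi(x)\big(u(x)-u(N+1-x)\big)\ge0.\qedhere
\]
\end{proof}

\subsection{A second moment bound given the clocks}

\begin{lemma}\label{lem:variance}
Let $\sigma$ be obtained from the identity by shuffling fixed sets $B^1,\dots,B^m$ of size at least two, in this order, and let $\xi=\phi\circ\sigma\in\R^N$. Then
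\[
\E[\xi]=A_{B^m}\cdots A_{B^1}\phi\qquad\text{and}\qquad\Var\ip{g}{\xi}\le2\|g\|^2\quad\text{for all } g\in\R^N.
\]
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let one further shuffle, of a set $B$ of size $b$, turn $\xi$ into $\xi'$. Given $\xi$, the mean of $\xi'$ is $A_B\xi$, and its coordinates in $B$ are exchangeable with a fixed sum. They thus have a common variance $v\le1$ and covariances $-v/(b-1)$. Hence $\Var(\ip{g}{\xi'}\mid\xi)=\frac{vb}{b-1}\|g-A_Bg\|^2$, and
\[
\Var\ip{g}{\xi'}\le\Var\ip{A_Bg}{\xi}+2\|g-A_Bg\|^2\le2\|A_Bg\|^2+2\|g-A_Bg\|^2=2\|g\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:precutoff} and \ref{thm:cutoff}]
Start from the identity, and let $\Phi(\sigma)=\ip{\phi}{\phi\circ\sigma}$. Let $u_t$ be the conditional mean of $\phi\circ\sigma_t$ given the clocks, and put $F_t=\ip{\phi}{u_t}$. Lemma~\ref{lem:variance} gives
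\begin{equation}\label{eq:quenched}
\E\big[(\Phi(\sigma_t)-F_t)^2\big]\le2N .
\end{equation}
It also shows that $(u_t)$ is a block version of the averaging process \cite{AL}: it starts at $\phi$, and jumps from $u$ to $A_Bu$ when $B$ rings. In particular, each vector $u_t$ is non-increasing. By Lemma~\ref{lem:cosine}, the square of the corresponding jump of $F$ is
\[
\ip{\phi-A_B\phi}{u-A_Bu}^2\le\lambda'\big(\|u\|^2-\|A_Bu\|^2\big).
\]
These bounds telescope. Hence the martingale $M_t=F_t-F_0+\int_0^t\ip{\ell\phi}{u_s}\,\mathrm{d}s$ has quadratic variation at most $\lambda'N$. As $\ip{\ell\phi}{u_s}\le\lambda'F_s$, the product rule for $\me^{\lambda's}F_s$ yields
\begin{equation}\label{eq:drift}
F_t\ge\me^{-\lambda't}F_0+Y,\qquad Y\coloneqq\int_0^t\me^{-\lambda'(t-s)}\,\mathrm{d}M_s,\qquad\E[Y^2]\le\lambda'N .
\end{equation}

Set $a=N\me^{-\lambda't}/4$, so that $\me^{-\lambda't}F_0\ge2a$. The variable $Y$ depends only on the clocks, so it is orthogonal to $\Phi(\sigma_t)-F_t$. By \eqref{eq:quenched}, \eqref{eq:drift} and Chebyshev's inequality,
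\[
\P(\Phi(\sigma_t)<a)\le(2+\lambda')N/a^2 .
\]
Lemma~\ref{lem:variance} for a single shuffle of $[N]$ shows that $\Phi$ has mean $0$ and variance at most $2N$ under $\mu_N$. Thus $\mu_N(\Phi\ge a)\le2N/a^2$, and
\[
d(t)\ge1-16(4+\lambda')\,\me^{2\lambda't}/N .
\]
For $k=o(N^{2/3})$ we have $\lambda'\sim\lambda\to0$, and so $\tmix(\varepsilon)\ge(1-o(1))(2\lambda)^{-1}\log N$.
\end{proof}

\begin{remark}
Conditioning on the clocks replaces the appeal to negative dependence in \cite{NPS}, a property which can fail without this conditioning. For $k=4$, the events that position $3$, respectively position $4$, holds one of the cards $1,2$ each have probability $O(t)$ as $t\to0$. Their intersection has probability $t/6+O(t^2)$.
\end{remark}

\section{A general upper bound on the mixing time}\label{sec:upper}

We first bound the spectral gap $\gamma$ of $\ell$, and then use a path coupling argument in the spirit of \cite{Wilson}.

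\begin{lemma}\label{lem:gap}
We have $\gamma\ge(N/\sqrt\kappa+\sqrt3)^{-2}$.
\end{lemma}

\begin{proof}
For $g\in\R^N$, put $e_x=\|g-A_{B_x}g\|$, $m_x=\ip{\alpha_x}{g}$ and $\cE=\sum_xe_x^2\le\ip{g}{\ell g}$. Lemma~\ref{lem:weights} gives $|m_{x+1}-m_x|\le e_x/\sqrt\kappa$, whence $|m_x-m_1|\le\sqrt{N\cE/\kappa}$. It also gives
\[
\sum_{y\in B_x}(g(y)-m_x)^2=e_x^2+k\ip{\alpha_x}{g-A_{B_x}g}^2\le3e_x^2 .
\]
For each $y$, choose a block $B_x\ni y$ and write $g(y)-m_1=(g(y)-m_x)+(m_x-m_1)$. By the triangle inequality, $g$ is within distance $\sqrt{3\cE}+N\sqrt{\cE/\kappa}$ of a constant vector.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:precutoff}]
Let $X_t$ and $X'_t$ be the positions of the cards which start at positions $i<j$. Let $T$ be the first time that an interval containing both cards is shuffled. On $\{T\le t\}$, the law of $\sigma_t$ is invariant under exchanging these two cards. This has two consequences. First, the laws at time $t$ started from $\sigma$ and from $\sigma\circ(i\,j)$ are at distance at most $\P(T>t)$. Second, $\E[X'_t-X_t;\,T\le t]=0$.

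Before time $T$ the two cards keep their order, so $X'_t-X_t\ge1$. With $g(x)=x-\frac{N+1}{2}$, we obtain
\[
\P(T>t)\le\E[X'_t-X_t]=(\me^{-t\ell}g)(j)-(\me^{-t\ell}g)(i)\le\sqrt2\,\|g\|\,\me^{-\gamma t}\le N^{3/2}\me^{-\gamma t}.
\]
Any two decks differ by fewer than $N$ transpositions, so $d(t)\le N^{5/2}\me^{-\gamma t}$. For $k=o(N^{2/3})$, Lemma~\ref{lem:gap} now gives $\tmix(\varepsilon)\le(\frac52+o(1))\kappa^{-1}N^2\log N$, as claimed.
\end{proof}

\section{Cutoff for the $\sk$ shuffle}\label{sec:cutoff}

\subsection{Proof of the upper bound in Theorem \ref{thm:cutoff}}
For an interval $I\subseteq[N]$, let
\[
L_I\coloneqq\sum_{x\colon B_x\subseteq I}(1-P_{B_x}),\qquad
\Delta_I\coloneqq\frac1{|I|}\sum_{i,j\in I,\ i<j}(1-\tau_{ij}).
\]
The operator $-\Delta_I$ generates \textbf{random transpositions} on $I$. We write $q^n_s$ for the law at time $s$ of random transpositions on $[n]$, started from the identity of $\cS_n$. The argument rests on the following two propositions, which are proved in Sections~\ref{sec:firstprop} and~\ref{sec:secondprop}.

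\begin{proposition}\label{pro:comparison}
For every interval $I$ of length $n\ge k$, we have $\Delta_I\preceq C_nL_I$, where
\[
C_n\coloneqq\bigg(\frac{1}{2\sqrt\kappa\,\sin(\pi/(2n))}+\sqrt{\frac{6n}{k}}+6+\sqrt{2k}\bigg)^2 .
\]
In particular, $C_n\sim n^2/(\pi^2\kappa)$ when $k=o(n^{1/2})$.
\end{proposition}

\begin{proposition}\label{pro:transpositions}
Partition $[n]$ into $K$ intervals, and let $H\subseteq\cS_n$ be the subgroup preserving each of them. If $z\coloneqq\me K\sqrt n\,\me^{-s/2}<1$, then
\[
\frac{n!}{|H|}\,q^n_s(H)\le\frac1{1-z}.
\]
\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:cutoff}]
Fix $K\geq 2$, and split $[N]$ into intervals $I_1,\dots,I_K$ of lengths $n_a\sim N/K$. Let $H$ be the subgroup preserving each of them, and set
\[
s=\Big(1+\frac1K\Big)\log N,\qquad s'=4\log N,\qquad D=s\,\Delta_{[N]}+s'\sum_{a=1}^K\Delta_{I_a}.
\]
Since $L_{[N]}\preceq L$ and $\sum_aL_{I_a}\preceq L$, Proposition~\ref{pro:comparison} gives $D\preceq2tL$ for
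\[
t\coloneqq\frac12\Big(sC_N+s'\max_aC_{n_a}\Big)\sim\Big(1+\frac1K+\frac4{K^2}\Big)\frac{\log N}{2\lambda}.
\]
Every row of the symmetric matrix $\me^{-tL}$ is a rearrangement of the law of $\sigma_t$. By the Cauchy--Schwarz inequality, and then the min-max principle for eigenvalues,
\begin{equation}\label{eq:trace}
1+4d(t)^2\le N!\sum_{\sigma}\P(\sigma_t=\sigma)^2=\Tr\me^{-2tL}\le\Tr\me^{-D}.
\end{equation}

The operator $\Delta_{[N]}$ commutes with every $R_\omega$, and the $\Delta_{I_a}$ commute with each other. Hence
\[
\me^{-D}=\Big(\sum_{\omega\in\cS_N}q^N_s(\omega)R_\omega\Big)\Big(\sum_{\omega\in H}q'(\omega)R_\omega\Big),
\]
where $q'$ is the product of the laws $q^{n_a}_{s'}$. The second factor is a positive definite matrix with constant diagonal $q'(\id)$, so $q'(\omega)\le q'(\id)$ for all $\omega$. As $\Tr R_\omega$ equals $N!$ for $\omega=\id$ and $0$ otherwise,
\[
\Tr\me^{-D}=N!\sum_{\omega\in H}q^N_s(\omega^{-1})\,q'(\omega)
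\le\frac{N!}{|H|}\,q^N_s(H)\cdot\prod_{a=1}^K n_a!\,q^{n_a}_{s'}(\id).
\]
Proposition~\ref{pro:transpositions} applies to the first factor with $z=\me KN^{-1/(2K)}$. For the partition into singletons, it applies to each of the other $K$ factors, with $z=\me\,n_a^{3/2}N^{-2}$. All these values of $z$ tend to $0$. Thus $\Tr\me^{-D}\le1+o(1)$, and $d(t)\to0$ by \eqref{eq:trace}. Since $K$ can be taken arbitrarily large, the proof is complete.
\end{proof}

\subsection{Proof of Proposition \ref{pro:comparison}}\label{sec:firstprop}
By translation, we may take $I=[n]$. For $i\ne j$, consider the seminorm
\[
|f|_{ij}\coloneqq\ip{f}{(1-\tau_{ij})f}^{1/2}\le\sqrt2\,\|f\|.
\]
We will bound $|f|_{ij}$ by keeping $i$ fixed and sliding an average over the second index from $i$ to $j$. The next lemma controls one step.

\begin{lemma}\label{lem:oneblock}
Let $B$ be a block, let $i\notin B$, and let $c\in\R^N$ be supported in $B$ with sum zero. Write $f=p+h$ with $p=P_Bf$. Then $a\coloneqq|p|_{iy}$ is the same for all $y\in B$, and
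\[
\sum_{y\in B}c(y)\,|f|_{iy}^2\le\|c\|\,\big(2a\|h\|+\sqrt k\,\|h\|^2\big).
\]
\end{lemma}

\begin{proof}
Let $y,z\in B$ be distinct, so that $\tau_{yz}p=p$. Since $\tau_{iz}=\tau_{yz}\tau_{iy}\tau_{yz}$, the number $b=\ip{p}{\tau_{iy}p}$ does not depend on $y$, and neither does $a^2=\|p\|^2-b$. Since $\tau_{iy}\tau_{iz}=\tau_{iz}\tau_{yz}$, we also have $\ip{\tau_{iy}p}{\tau_{iz}p}=b$. As $c$ has sum zero, the symmetric operator $Q=\sum_{y\in B}c(y)\tau_{iy}$ therefore satisfies
\[
\ip{p}{Qp}=0,\qquad\|Qp\|^2=\|c\|^2(\|p\|^2-b)=\|c\|^2a^2 .
\]
The sum in the lemma equals $-\ip{f}{Qf}=-2\ip{Qp}{h}-\ip{h}{Qh}$. We conclude by the Cauchy--Schwarz inequality, since $Q$ has norm at most $\sum_y|c(y)|\le\sqrt k\,\|c\|$.
\end{proof}

Fix $f$. Put $e_x=\|f-P_{B_x}f\|$ for $x\le n-k+1$, and $e_x=0$ for larger $x$. Let
\[
\cE\coloneqq\sum_xe_x^2=\ip{f}{L_If},\qquad W(j)\coloneqq\frac1{\sqrt\kappa}\sum_{x<j}e_x .
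\]
We claim that for $1\le i<j\le n$,
\begin{equation}\label{eq:pair}
|f|_{ij}\le
\begin{cases}
\sqrt{2\cE}&\text{if } j-i<k,\\[2pt]
W(j)-W(i)+\sqrt{12\,\cE/k}+3e_i+3e_{j-k+1}&\text{if } j-i\ge k.
\end{cases}
\end{equation}
If $i$ and $y$ lie in a common block $B_x\subseteq I$, then $|P_{B_x}f|_{iy}=0$, and so
\begin{equation}\label{eq:near}
|f|_{iy}\le\sqrt2\,e_x .
\end{equation}
This proves the first case. In the second case, let $j'=j-k+1$. For $i<x\le j'$, define
\[
G_x\coloneqq\Big(\sum_{y\in B_x}\alpha_x(y)\,|f|_{iy}^2\Big)^{1/2},
\]
and let $a_x$ be the common value of $|P_{B_x}f|_{iy}$ for $y\in B_x$. By the triangle inequality, each $|f|_{iy}$ with $y\in B_x$ is within $\sqrt2\,e_x$ of $a_x$. The same then holds for $G_x$. This fact at $x=j'$, and \eqref{eq:near} for the block $B_i$, give
\begin{equation}\label{eq:ends}
|f|_{ij}\le G_{j'}+3e_{j'}\qquad\text{and}\qquad G_{i+1}\le3e_i .
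\end{equation}
For $i<x<j'$, we apply Lemma~\ref{lem:oneblock} with $c=\alpha_{x+1}-\alpha_x$. By Lemma~\ref{lem:weights},
\[
G_{x+1}^2\le G_x^2+\frac{2(G_x+\sqrt2\,e_x)e_x+\sqrt k\,e_x^2}{\sqrt\kappa}
\le\Big(G_x+\frac{e_x}{\sqrt\kappa}\Big)^2+\frac{12}{k}\,e_x^2,
\]
where we used $2\sqrt2+\sqrt k\le3\sqrt k$ and $\kappa\ge k^3/16$. Since $(v+\sqrt b)^2+b'\le(v+\sqrt{b+b'})^2$ for all $v,b,b'\ge0$, induction on $x$ yields
\[
G_x\le G_{i+1}+\frac1{\sqrt\kappa}\sum_{i<y<x}e_y+\Big(\frac{12}{k}\sum_{i<y<x}e_y^2\Big)^{1/2}.
\]
Taking $x=j'$ and using \eqref{eq:ends}, we obtain \eqref{eq:pair}.

It remains to sum over pairs. The Laplacian of the path on $n$ vertices has spectral gap $4\sin^2(\pi/(2n))$. Writing $\overline W$ for the average of $W$ over $[n]$, we get
\[
\frac1n\sum_{i<j}\big(W(j)-W(i)\big)^2=\sum_{j=1}^n\big(W(j)-\overline W\big)^2\le\frac{\cE}{4\kappa\sin^2(\pi/(2n))}.
\]
Now $\ip{f}{\Delta_If}^{1/2}$ is the norm of the array $(|f|_{ij})_{i<j}$, if arrays are given the norm $(\frac1n\sum_{i<j}v_{ij}^2)^{1/2}$. We have just bounded the norm of the main term in \eqref{eq:pair}. The constant term $\sqrt{12\,\cE/k}$ has norm at most $\sqrt{6n\cE/k}$. The terms $3e_i$ and $3e_{j-k+1}$ each have norm at most $3\sqrt{\cE}$. There are fewer than $nk$ pairs with $j-i<k$, and they contribute at most $\sqrt{2k\cE}$. The triangle inequality gives $\ip{f}{\Delta_If}\le C_n\cE$.

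Finally, the first term in the definition of $C_n$ is of order $nk^{-3/2}$. The ratio of the other terms to it is $O(k/\sqrt n+k^2/n)$, which gives the asymptotics of $C_n$. \qed

\subsection{Proof of Proposition \ref{pro:transpositions}}\label{sec:secondprop}
Let $n_1,\dots,n_K$ be the lengths of the intervals. Call a word or a tableau \textbf{admissible} if, for each $a\in[K]$, exactly $n_a$ of its $n$ entries equal $a$. The irreducible representations $V_\rho$ of $\cS_n$ are indexed by the partitions $\rho=(\rho_1\ge\rho_2\ge\cdots)$ of $n$. The regular representation contains $d_\rho$ copies of $V_\rho$, where $d_\rho$ counts the standard tableaux of shape $\rho$. We use three classical facts.
\begin{enumerate}
\item (Frobenius' formula; see \cite{DS}.) The sum of all transpositions acts on $V_\rho$ as the scalar $\sum_a\sum_{b=1}^{\rho_a}(b-a)$.
\item (Young's rule; see \cite[Section 7.3]{Fulton}.) The dimension $m_\rho$ of the space of $H$-invariant vectors in $V_\rho$ is the number of admissible semistandard tableaux of shape $\rho$.
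\item (The Robinson--Schensted correspondence; see \cite[Sections 3.1 and 4.1]{Fulton}.) Admissible words are in bijection with pairs consisting of an admissible semistandard tableau and a standard tableau of the same shape $\rho$. The longest weakly increasing subsequence of the word has length $\rho_1$.
\end{enumerate}

By (1), $\Delta_{[n]}$ acts on $V_\rho$ as a scalar
\[
\beta_\rho\ge\frac1n\bigg[\binom n2-\sum_a\binom{\rho_a}{2}\bigg]=\frac{1}{2n}\Big(n^2-\sum_a\rho_a^2\Big).
\]
Let $r=n-\rho_1$. The sum $\sum_a\rho_a^2$ is at most $(n-r)^2+r^2$, and also at most $n(n-r)$. Thus $\beta_\rho\ge r-r^2/n$ and $\beta_\rho\ge r/2$. We have $n\me^{-s}<1$ because $z<1$, and $n^{r/n}\le1+r$ by Bernoulli's inequality. Therefore
\begin{equation}\label{eq:eigenvalue}
\me^{-s\beta_\rho}=n^{-\beta_\rho}(n\me^{-s})^{\beta_\rho}\le\Big(\frac{1+r}{n}\Big)^r(n\me^{-s})^{r/2}.
\end{equation}

An admissible word with a weakly increasing subsequence of length $n-r$ is determined by the positions and values of its other $r$ entries. By (2) and (3),
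\begin{equation}\label{eq:multiplicity}
\sum_{\rho\colon\rho_1=n-r}d_\rho m_\rho\le\binom nrK^r\le\frac{(nK)^r}{r!}.
\end{equation}
Let $\Pi=|H|^{-1}\sum_{\omega\in H}R_\omega$ be the projection onto the $H$-invariant functions on $\cS_n$. Computing the trace of $\Pi\,\me^{-s\Delta_{[n]}}$ in two ways, and using \eqref{eq:eigenvalue} and \eqref{eq:multiplicity}, we find
\[
\frac{n!}{|H|}\,q^n_s(H)=\sum_\rho d_\rho m_\rho\,\me^{-s\beta_\rho}
\le\sum_{r=0}^{n-1}\frac{(1+r)^r}{r!}\big(K\sqrt n\,\me^{-s/2}\big)^r\le\sum_{r\ge0}z^r .
\]
The last step holds because $(1+r)^r/r!=\prod_{j=1}^r(1+1/j)^j\le\me^r$. \qed

\section{The $\sk$ shuffle with larger blocks}\label{sec:larger}

The scale $N^{1/2}$ is the natural limit of the comparison. Let $k\le m=\lfloor N/2\rfloor$, and let $f$ be the indicator of the event $\sigma([m])=[m]$. Only $k-1$ blocks can change $f$, so
\[
\ip{f}{Lf}\le(k-1)\|f\|^2,\qquad\text{while}\qquad\ip{f}{\Delta_{[N]}f}=\frac{m(N-m)}{N}\|f\|^2 .
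\]
Any constant $C$ with $\Delta_{[N]}\preceq CL$ is thus at least of order $N/k$. This is much larger than $1/\lambda$ when $k/\sqrt N\to\infty$. Theorem~\ref{thm:precutoff} still gives the order of the mixing time beyond this scale, which leaves the following problem.

\begin{question}
Does the conclusion of Theorem~\ref{thm:cutoff} hold for all $k=o(N^{2/3})$?
\end{question}

\begin{thebibliography}{99}

\bibitem{AL}
David Aldous and Daniel Lanoue.
\newblock A lecture on the averaging process.
\newblock {\em Probab. Surv.}, 9:90--102, 2012.

\bibitem{AK}
Gil Alon and Gady Kozma.
\newblock Comparing with octopi.
\newblock {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 56(4):2672--2685, 2020.

\bibitem{CLR}
Pietro Caputo, Thomas~M. Liggett, and Thomas Richthammer.
\newblock Proof of Aldous' spectral gap conjecture.
\newblock {\em J. Amer. Math. Soc.}, 23(3):831--851, 2010.

\bibitem{Chen}
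Joe~P. Chen.
\newblock The moving particle lemma for the exclusion process on a weighted graph.
\newblock {\em Electron. Commun. Probab.}, 22, 2017. arXiv:1606.01577.

\bibitem{Defant}
Colin Defant.
\newblock Cutoff for the adjacent transposition shuffle on a cycle.
\newblock Preprint, arXiv:2609.40076, 2026.

\bibitem{DSC}
Persi Diaconis and Laurent Saloff-Coste.
\newblock Comparison techniques for random walk on finite groups.
\newblock {\em Ann. Probab.}, 21(4):2131--2156, 1993.

\bibitem{DS}
Persi Diaconis and Mehrdad Shahshahani.
\newblock Generating a random permutation with random transpositions.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 57(2):159--179, 1981.

\bibitem{BL}
Persi Diaconis and Mehrdad Shahshahani.
\newblock Time to reach stationarity in the Bernoulli--Laplace diffusion model.
\newblock {\em SIAM J. Math. Anal.}, 18(1):208--218, 1987.

\bibitem{Fulton}
William Fulton.
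\newblock {\em Young Tableaux}.
\newblock Cambridge University Press, 1997.

\bibitem{HKS}
Jonathan Hermon, Gady Kozma, and Justin Salez.
\newblock Universality of cutoff for the exclusion process.
\newblock Preprint, arXiv:2609.31187, 2026.

\bibitem{Jiang}
Yunjiang Jiang.
\newblock Cutoff for the overhand shuffle.
\newblock Preprint, arXiv:2610.00137, 2026.

\bibitem{Lacoin}
Hubert Lacoin.
\newblock Mixing time and cutoff for the adjacent transposition shuffle and the simple exclusion.
\newblock {\em Ann. Probab.}, 44(2):1426--1487, 2016.

\bibitem{NPS}
Evita Nestoridi, Amanda Priestley, and Dominik Schmid.
\newblock The $S_k$ shuffle block dynamics.
\newblock {\em ALEA Lat. Am. J. Probab. Math. Stat.}, 21(2):1547--1566, 2024. arXiv:2304.02588.

\bibitem{PW}
Yuval Peres and Peter Winkler.
\newblock Can extra updates delay mixing?
\newblock {\em Comm. Math. Phys.}, 323(3):1007--1016, 2013.

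\bibitem{Scarabotti}
Fabio Scarabotti.
\newblock Time to reach stationarity in the Bernoulli--Laplace diffusion model with many urns.
\newblock {\em Adv. in Appl. Math.}, 18(3):351--371, 1997.

\bibitem{TY}
Pengfei Tang and Shangjie Yang.
\newblock Cutoff of the interchange process with inhomogeneous conductances.
\newblock Preprint, arXiv:2611.36779, 2026.

\bibitem{Wilson}
David~B. Wilson.
\newblock Mixing times of lozenge tiling and card shuffling Markov chains.
\newblock {\em Ann. Appl. Probab.}, 14(1):274--325, 2004.

\end{thebibliography}

\end{document}
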